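\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \cP {\mathcal P}
\def \Id {{\rm Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Long needles in convex partitions of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We cut the isotropic $n$-dimensional cube by hyperplanes into thin convex needles,
almost all of which have variance at least $c n^{1/3}$. This disproves the conjecture
of Lee and Vempala on needle decompositions of isotropic convex bodies.
The thin-shell theorem rules out any exponent above $1/2$, and we show that $1/2$
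is attained if the needles are only required to be disjoint and log-concave.
\end{abstract}

\section{Introduction}
\label{sec_intro}

Let $K \subset \RR^n$ be a convex body and let $\mu$ be the uniform probability measure on $K$.
The body $K$, or the measure $\mu$, is isotropic if the barycenter is at the origin and
the covariance matrix is the identity. A \emph{convex partition} of $K$ is a finite family $\cP$
of convex bodies, called cells, whose interiors are disjoint and whose union is $K$.
It is \emph{obtained by hyperplane cuts} if one can reach it from $\{ K \}$ by repeatedly
dividing one cell in two with a hyperplane. A cell is \emph{$\eps$-thin} if it lies within
distance $\eps$ of a segment. We write $Cov(P)$ for the covariance matrix of the uniform measure on a cell $P$,
and we refer to its largest eigenvalue
$$ \sigma^2(P) = \| Cov(P) \|_{op} $$
as the variance of $P$.

\medskip Partitions into thin cells, or needles, are the basis of the localization method of
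Payne and Weinberger \cite{PW}, Gromov and Milman \cite{GM} and Lov\'asz and Simonovits \cite{LS}.
The method reduces an isoperimetric inequality in $K$ to one-dimensional inequalities on the needles,
and the constant it produces is governed by their variances.
When $K$ is isotropic, the average variance of the cells is at most $n$. This accounts for the bound
$c / \sqrt{n}$ on the Cheeger constant due to Kannan, Lov\'asz and Simonovits \cite{KLS}, who conjectured
a dimension-free bound. Individual needles may certainly be long, but it is enough that a fixed
proportion of them be short. In their survey \cite{LV}, Lee and Vempala conjectured that this always happens.
We state their conjecture as follows:
\begin{itemize}
\item[(N)] There are universal constants $c, C > 0$ such that in every partition of an isotropic convex body
into convex needles, the needles of variance at most $C$ carry at least a fraction $c$ of the volume.
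\end{itemize}
Statement (N) implies the KLS conjecture. The latter was recently proven by other methods,
see Bizeul, Klartag and Lehec \cite{BKL}, Song and Zhang \cite{SZ} and Balasubramanian and Kasiviswanathan \cite{BK}.
We show that (N) is false by a power of the dimension, already for the isotropic cube
$$ Q_n = [-\sqrt{3}, \sqrt{3}]^n. $$

\begin{theorem} Let $n \geq 1$, $t \geq 1$ and $\eps > 0$, and let $\mu$ be the uniform probability measure on $Q_n$.
Then there is a partition $\cP$ of $Q_n$ into $\eps$-thin convex polytopes, obtained by hyperplane cuts, such that
$$ \sum_{P \in \cP, \ \sigma^2(P) < t} \mu(P) \, \leq \, 2 \exp \left( -\frac{n}{1152 \, t^3} \right). $$
\label{thm1}
\end{theorem}

Thus the needles of bounded variance may occupy an exponentially small part of the cube.
For $n \geq 8000$, the choice $t = n^{1/3} / 20$ places more than $99\%$ of the volume in needles
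of variance at least $n^{1/3} / 20$.

\begin{remark}{\rm In the localization method one fixes a set $A$ with $\mu(A) = 1/2$, and only allows
cuts for which $A$ occupies half of each of the two pieces. This restriction does not rescue (N).
Select half of the volume of every cell in Theorem \ref{thm1}, and let $A$ be the union of these halves.
Each intermediate cell is a union of final cells, so all of our cuts are allowed for this set $A$.}
\end{remark}

The construction yields many long directions at the same time, provided that we stop before the cells are made thin.

\begin{theorem} Let $n, t$ and $\mu$ be as in Theorem \ref{thm1}. There is a partition of $Q_n$ into convex polytopes,
obtained by hyperplane cuts, with the following property: Apart from cells of total measure at most
$2 \exp(-n / (1152 \, t^3))$, every cell $P$ is such that $Cov(P)$ has at least $n / (96 \, t^3)$
eigenvalues in $[t, \infty)$.
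\label{thm2}
\end{theorem}

How long can a typical needle be? It is convenient to discuss this in greater generality.
A probability measure $\nu$ on $\RR^n$ is log-concave if it has a log-concave density relative to
the affine subspace spanned by its support. We set $\sigma^2(\nu) = \| Cov(\nu) \|_{op}$.
A \emph{log-concave decomposition} of $\mu$ is a representation $\mu = \EE \mu_{\omega}$,
where $\mu_{\omega}$ is a random log-concave probability measure. Any convex partition provides an example.
The next bound is a combination of known results, namely an inequality of Bobkov \cite{bobkov} and
the thin-shell theorem of Klartag and Lehec \cite{KL_thin}.

\begin{proposition} For any log-concave decomposition of an isotropic, log-concave probability measure on $\RR^n$,
$$ \EE \sigma^4(\mu_{\omega}) \leq C n, $$
where $C > 0$ is a universal constant.
\label{prop_upper}
\end{proposition}

Hence the variance of a typical cell is at most $C \sqrt{n}$. Our last result shows that this
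cannot be improved on the grounds of disjointness and log-concavity of the needles alone.

\begin{theorem} Let $0 < \delta < 1$ and $n \geq 146 / \delta$. Then $\RR^n$ is a disjoint union of lines
such that the conditional measures $\gamma_{\omega}$ of the standard Gaussian measure on these lines are log-concave, and
$$ \PP \left( \sigma^2(\gamma_{\omega}) \geq \frac{\sqrt{\delta n}}{800} \right) \geq 1 - \delta. $$
\label{thm3}
\end{theorem}

These lines do not arise from hyperplane cuts, since the Gaussian measure conditioned on a convex set has
variance at most one by the Brascamp-Lieb inequality \cite{BL}. For convex partitions our results place the
extremal exponent between $1/3$ and $1/2$, and we do not determine it.

\medskip The closest earlier example known to us concerns Eldan's stochastic localization.
When it is applied to a product of exponential measures, it produces log-concave decompositions with variance of order $\log n$,
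see Klartag and Lehec \cite{KL_survey}. There the large variance comes from the most exceptional of $n$ independent coordinates.
We obtain a power of $n$ by selecting repeatedly. A square is cut into strips parallel to a diagonal, which replaces its
two edges by a single edge of random length. Edges of nearly equal length are then paired, and the operation is applied again.
Most edges shrink, yet the sum of the sixth powers of the lengths is essentially preserved on average.
It must therefore accumulate on a few long edges.

\medskip Section \ref{sec_merge} describes the cutting of a square. In Section \ref{sec_potential} we iterate it
and prove Theorem \ref{thm_marked}, from which Theorems \ref{thm1} and \ref{thm2} are deduced in Section \ref{sec_last}.
Section \ref{sec_shell} contains the proofs of Proposition \ref{prop_upper} and Theorem \ref{thm3}.
The Euclidean norm and scalar product are denoted by $|x|$ and $x \cdot y$, and $[0,v]$ is the segment joining the origin to $v$.
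Sums of sets are Minkowski sums.

\section{Merging two edges}
\label{sec_merge}

A \emph{marked polytope} is an $n$-dimensional convex polytope $P \subset \RR^n$ together with a representation
\begin{equation} P = R + [0, v_1] + \ldots + [0, v_k], \label{eq_marked} \end{equation}
where $k \geq 0$, the vectors $v_1,\ldots,v_k$ are non-zero and pairwise orthogonal, and $R$ is a convex polytope of dimension $n-k$.
As $P$ is $n$-dimensional, the direction space of $R$ is complementary to the span of the $v_i$. It need not be orthogonal to this span.
We call $v_1,\ldots,v_k$ the \emph{edges} of $P$, and we define the \emph{weight} of $v_i$ to be $|v_i|^2 / 12$.
The cube $Q_n$ is a marked polytope with $n$ edges of weight one, $R$ being a vertex.

\begin{lemma} If a marked polytope $P$ has $M$ edges of weight at least $t$, then $Cov(P)$ has at least $M$ eigenvalues in $[t, \infty)$.
\label{lem_cov}
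\end{lemma}

\begin{proof} The sum in (\ref{eq_marked}) is direct. A uniform random point of $P$ is therefore $Z + \sum_i S_i v_i$, where $Z$ is uniform in $R$,
the $S_i$ are uniform in $[0,1]$, and all of these are independent. Consequently,
$$ Cov(P) = Cov(Z) + \frac{1}{12} \sum_{i=1}^k v_i \otimes v_i \geq t \cdot \pi_E, $$
where $\pi_E$ is the orthogonal projection onto the span of the $M$ given edges. Now use the min-max principle.
\end{proof}

For an integer $N \geq 1$ let $F_N$ be the random variable with
\begin{equation} \PP (F_N = 0) = \frac{1}{N}, \qquad \PP \left( F_N = \frac{j}{N} \right) = \frac{2j}{N^2} \qquad \qquad (j=1,\ldots,N-1).
\label{eq_F} \end{equation}
For $p > 0$, the moment $\EE F_N^p$ is a left Riemann sum of the function $2 x^{p+1}$, which increases from $0$ to $2$ on $[0,1]$. Hence,
\begin{equation} \EE F_N^p \geq \frac{2}{p+2} - \frac{2}{N}. \label{eq_moments} \end{equation}

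\begin{lemma} Let $u$ and $v$ be two edges of a marked polytope $P$, of weights $a$ and $b$, and let $N \geq 1$.
Then $P$ may be partitioned by hyperplane cuts into marked polytopes, so that the following holds.
\begin{enumerate}
\item[(i)] The edges of each piece are those of $P$, except that $u$ and $v$ are replaced by the single edge $f (u + v)$,
of weight $f^2 (a + b)$. Here $f \in [0,1)$ depends on the piece, and no new edge is added when $f = 0$.
\item[(ii)] If a piece is chosen with probability proportional to its volume, then $f$ is distributed as $F_N$.
\end{enumerate}
\label{lem_merge}
\end{lemma}

\begin{proof} Each point of $P$ has a unique representation according to (\ref{eq_marked}). Let $r$ and $s$ be the coefficients of $u$ and $v$ in it.
These are affine functions on $P$, and they push the uniform measure forward to the uniform measure on $[0,1]^2$.
A cut of this square by a line corresponds to a cut of $P$ by a hyperplane.

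\medskip First cut the square along the lines $s - r = k/N$, for the integers $k$ with $|k| < N$. Fix $0 \leq k \leq N-1$,
consider the piece on which $k/N \leq s - r \leq (k+1)/N$, and set $f = 1 - (k+1)/N$.
If $f = 0$, this piece is a triangle of area $1/(2N^2)$. Otherwise we cut it along the line $r = f$.
The part with $r \geq f$ is again a triangle of area $1 / (2 N^2)$. The part with $r \leq f$ is the parallelogram
$$ \left \{ (r,s) \, ; \, 0 \leq r \leq f, \ \frac{k}{N} \leq s - r \leq \frac{k+1}{N} \right \}, $$
of area $f / N$. Its image under $(r,s) \mapsto r u + s v = r(u+v) + (s-r) v$ is
$$ [0, f(u+v)] + I, \qquad \text{where} \quad I = \left \{ \tau v \, ; \, \frac{k}{N} \leq \tau \leq \frac{k+1}{N} \right \}. $$
We mark the corresponding piece of $P$ by replacing $R$ with $R + I$, and the pair $u,v$ with $f(u+v)$.
The new edge is orthogonal to the remaining ones, and its weight is $f^2(a+b)$ because $u \cdot v = 0$.
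In the case of a triangle we add its image to $R$, discard $u$ and $v$, and assign the value $f = 0$ to the piece.

\medskip The half of the square where $s \leq r$ is treated in the same way, with the roles of $u$ and $v$ exchanged.
Altogether there are $2N$ triangles, of total area $1/N$, and for each $j=1,\ldots,N-1$ there are two parallelograms
with $f = j/N$, of total area $2j / N^2$. This is the distribution (\ref{eq_F}).
\end{proof}

We refer to the operation of Lemma \ref{lem_merge} as \emph{merging} $u$ and $v$.
When $N \rightarrow \infty$, merging two edges of weight $a$ gives an edge whose weight has $p$-th moment $(2a)^p / (p+1)$.
This equals $2 a^p$ for $p = 3$, which is the origin of the exponent in Theorem \ref{thm1}.

\section{A potential function}
\label{sec_potential}

Fix $t \geq 1$. The \emph{size} of an edge is its weight divided by $t$. An edge is \emph{long} if its size is at least one,
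and \emph{short} otherwise. Two short edges, of sizes $x$ and $y$, are \emph{compatible} if
\begin{equation} \left( \frac{x-y}{2} \right)^2 \leq \frac{1}{100} \left( \frac{x+y}{2} \right)^3. \label{eq_compatible} \end{equation}
The \emph{potential} of a marked polytope whose edges have sizes $x_1,\ldots,x_k$ is
$$ U(P) = \sum_{i=1}^k \varphi(x_i), \qquad \text{where} \quad \varphi(x) = x^3 + x^4. $$
The cubic term is the one that merging nearly preserves. The quartic term grows on average, and it pays both for
the difference between the two sizes and for the random fluctuations.

\begin{lemma} Let $x, y \in (0,1)$ satisfy (\ref{eq_compatible}), and set
$$ \Delta = \varphi \left( F_N^2 (x+y) \right) - \varphi(x) - \varphi(y). $$
Then for $\lambda = 1/576$,
$$ \EE e^{-\lambda \Delta} \leq 1 + \frac{1}{12 N}. $$
\label{lem_step}
\end{lemma}

\begin{proof} Write $m = (x+y)/2$ and $h = |x-y|/2$, so that $h \leq m < 1$ and $h^2 \leq m^3 / 100$. We have
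$$ \varphi(x) + \varphi(y) = 2m^3 + 6 m h^2 + 2 m^4 + 12 m^2 h^2 + 2 h^4 \leq 2 m^3 + 2m^4 + 20 m h^2 \leq 2 m^3 + \frac{11}{5} m^4. $$
On the other hand, by (\ref{eq_moments}) with $p = 6$ and $p = 8$,
$$ \EE \varphi \left( 2 m F_N^2 \right) \geq 8 m^3 \left( \frac{1}{4} - \frac{2}{N} \right) + 16 m^4 \left( \frac{1}{5} - \frac{2}{N} \right)
\geq 2 m^3 + \frac{16}{5} m^4 - \frac{48}{N}. $$
Therefore
\begin{equation} \EE \Delta \geq m^4 - \frac{48}{N}. \label{eq_drift} \end{equation}
The numbers $\varphi(2 m F_N^2)$ and $\varphi(x) + \varphi(y)$ both lie between $0$ and $\varphi(2m)$. Hence
$|\Delta| \leq \varphi(2m) \leq 24 m^3$, and in particular $\lambda |\Delta| \leq 1$.
Since $e^{-z} \leq 1 - z + z^2$ for $|z| \leq 1$, it follows from (\ref{eq_drift}) that
$$ \EE e^{-\lambda \Delta} \leq 1 - \lambda m^4 + \frac{48 \lambda}{N} + 576 \lambda^2 m^6 \leq 1 + \frac{48 \lambda}{N} = 1 + \frac{1}{12N}. \qedhere $$
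\end{proof}

Short edges that cannot be paired carry only a bounded amount of potential:

\begin{lemma} Let $P$ be a marked polytope with $M$ long edges. Assume that all edges have size at most $2$,
and that no two short edges are compatible. Then
$$ U(P) \leq 12 + 24 M. $$
\label{lem_end}
\end{lemma}

\begin{proof} Each long edge contributes at most $\varphi(2) = 24$. Let $x_1 \leq \ldots \leq x_k < 1$ be the sizes of the short edges.
For $i < k$ the pair $x_i, x_{i+1}$ violates (\ref{eq_compatible}), and hence
$$ x_{i+1} - x_i > \frac{1}{5} \left( \frac{x_i + x_{i+1}}{2} \right)^{3/2} \geq \frac{x_i^3}{5}. $$
Summing over $i < k$ and adding $x_k^3 < 1$, we get $\sum_i x_i^3 \leq 6$. The lemma follows, as $\varphi(x) \leq 2 x^3$ on $[0,1]$.
\end{proof}

\begin{theorem} Let $n \geq 1$ and $t \geq 1$. The cube $Q_n$ has a partition into marked polytopes, obtained by hyperplane cuts,
in which the cells with fewer than $n / (96 \, t^3)$ edges of weight at least $t$ have total measure at most
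$2 \exp(-n / (1152 \, t^3))$.
\label{thm_marked}
\end{theorem}

\begin{proof} We may assume that $n / t^3 \geq 48$, since otherwise the asserted bound exceeds one.
We construct partitions $\cP_0, \ldots, \cP_n$ of the cube into marked polytopes, starting from $\cP_0 = \{ Q_n \}$.
In order to pass from $\cP_k$ to $\cP_{k+1}$, we examine each cell of $\cP_k$.
If it has a pair of compatible short edges, we choose one such pair and merge it, using Lemma \ref{lem_merge} with $N = n$.
Otherwise the cell is left as it is. All of these partitions are finite and are obtained by hyperplane cuts.

\medskip Merging reduces the number of edges, so no cell of $\cP_n$ has a compatible pair.
The initial edges have size $1/t \leq 1$, and merging two short edges gives an edge of size less than $2$.
Thus Lemma \ref{lem_end} applies to every cell of $\cP_n$.

\medskip Let $X$ be uniform in $Q_n$. Denote by $P_k$ the cell of $\cP_k$ containing $X$, which is almost surely unique, and put $U_k = U(P_k)$.
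Then
$$ U_0 = n \varphi(1/t) \geq n / t^3. $$
Given $P_k$, the point $X$ is uniform in $P_k$. By Lemma \ref{lem_merge}, the increment $U_{k+1} - U_k$ either vanishes or has
the conditional distribution of the variable $\Delta$ from Lemma \ref{lem_step}, where $x$ and $y$ are the sizes of the merged edges.
In both cases,
$$ \EE \left[ \left. e^{-\lambda U_{k+1}} \right| P_k \right] \leq \left( 1 + \frac{1}{12 n} \right) e^{-\lambda U_k} \qquad \qquad (k=0,\ldots,n-1), $$
with $\lambda = 1/576$. Hence $\EE e^{-\lambda U_n} \leq e^{1/12} e^{-\lambda n / t^3}$, and by Markov's inequality,
\begin{equation} \PP \left( U_n \leq \frac{n}{2 t^3} \right) \leq 2 \exp \left( -\frac{n}{1152 \, t^3} \right). \label{eq_markov} \end{equation}
Outside the event in (\ref{eq_markov}), Lemma \ref{lem_end} shows that the number $M$ of long edges of $P_n$ satisfies
$$ M > \frac{n}{48 \, t^3} - \frac{1}{2} \geq \frac{n}{96 \, t^3}, $$
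where we used that $n / t^3 \geq 48$. The partition $\cP_n$ is therefore as required.
\end{proof}

\section{Thin shells and skew lines}
\label{sec_shell}

\subsection{The upper bound}

Up to the value of the constant, the following lemma is a consequence of Bobkov's isoperimetric inequality \cite{bobkov}.
We include a direct proof. It uses the midpoint argument for uniformly convex norms that appears in Arias-de-Reyna, Ball and Villa \cite{ABV}.

\begin{lemma} If the random vector $Y$ has a log-concave distribution $\nu$ on $\RR^n$, then
$$ \sigma^2(\nu) \leq 96 \sqrt{Var \left[ |Y|^2 \right]}. $$
\label{lem_shell}
\end{lemma}

\begin{proof} Abbreviate $\sigma = \sigma(\nu)$ and assume that $\sigma > 0$. Choose a unit vector $\theta$ with $Var[Y \cdot \theta] = \sigma^2$,
and let $b$ be the median of $Y \cdot \theta$. The density of $Y \cdot \theta$ is log-concave, hence bounded by $1 / \sigma$, see \cite[Lemma 5.5]{LoV}.
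Thus each of the half-spaces
$$ H_- = \{ y \, ; \, y \cdot \theta \leq b - \sigma/4 \}, \qquad H_+ = \{ y \, ; \, y \cdot \theta \geq b + \sigma/4 \} $$
has measure at least $1/4$. Set $\rho = 3 \sqrt{Var[|Y|^2]}$, and let $S$ be the set of all $y$ with $\left| |y|^2 - \EE |Y|^2 \right| \leq \rho$.
By Chebyshev's inequality, $\nu(S) \geq 8/9$. The sets $A_{\pm} = S \cap H_{\pm}$ therefore have measure at least $5/36$.
The Pr\'ekopa-Leindler inequality gives
$$ \nu \left( \frac{A_- + A_+}{2} \right) \geq \sqrt{\nu(A_-) \nu(A_+)} \geq \frac{5}{36} > \frac{1}{9}. $$
Hence there are $y \in A_-$ and $y' \in A_+$ whose midpoint $z$ belongs to $S$. Since $|y - y'| \geq \sigma/2$,
$$ \frac{\sigma^2}{16} \leq \frac{|y - y'|^2}{4} = \frac{|y|^2 + |y'|^2}{2} - |z|^2 \leq 2 \rho. \qedhere $$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_upper}] The thin-shell theorem \cite{KL_thin} states that $Var[|X|^2] \leq C_0 n$
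for any isotropic, log-concave random vector $X$ in $\RR^n$, where $C_0$ is a universal constant.
(For the optimal constant see Chen and Klartag \cite{CK}.) Draw $\omega$, and then draw $X$ according to $\mu_{\omega}$.
By Lemma \ref{lem_shell} and the law of total variance,
$$ \EE \sigma^4(\mu_{\omega}) \leq 96^2 \, \EE Var \left[ \left. |X|^2 \right| \omega \right] \leq 96^2 \, Var \left[ |X|^2 \right] \leq 96^2 C_0 n. \qedhere $$
\end{proof}

\subsection{Long Gaussian needles}

The last proof suggests that needles of variance $\sqrt{n}$ should be nearly tangent to the sphere of radius $\sqrt{n}$.
We obtain such needles from the classical fibration of an odd-dimensional space by skew lines, see Ovsienko and Tabachnikov \cite{OT},
letting the amount of twisting depend on the radius.

\begin{proof}[Proof of Theorem \ref{thm3}] Let $d \in \{ n-2, n-1 \}$ be even, and write the points of $\RR^n$ as
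$(\tau,z,w)$ with $\tau \in \RR$, $z \in \RR^d$ and $w \in \RR^{n-1-d}$. Fix an orthogonal, skew-symmetric $d \times d$ matrix $J$. Set
$$ L = \frac{3}{\sqrt{\delta}}, \qquad s_0 = d - 2 L \sqrt{d}, \qquad a_0 = \frac{\sqrt{d}}{8L}. $$
Our assumption on $n$ implies that $d \geq 16 L^2$, so $s_0 \geq d/2$. For $s \geq 0$ define
$$ a(s) = \min \left \{ \frac{\max \{ s - s_0, 0 \}}{4}, \, a_0 \right \}, $$
and denote by $a'(s) \in \{ 0, 1/4 \}$ its right derivative.
To $y \in \RR^d$ with $|y|^2 = s$ and $w \in \RR^{n-1-d}$ we attach the line
\begin{equation} \tau \mapsto \left( \tau, \, y + \tau \sqrt{a(s)/s} \, J y, \, w \right), \label{eq_line} \end{equation}
with the convention that $a(s)/s = 0$ for $s = 0$. This parametrization has speed $\sqrt{1 + a(s)}$.

\medskip Fix $\tau$. The middle component $z$ in (\ref{eq_line}) satisfies
$$ |z|^2 = s + \tau^2 a(s). $$
The right-hand side is an increasing bi-Lipschitz bijection of $[0, \infty)$, as a function of $s$.
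Moreover, $z/|z|$ is the image of $y/|y|$ under an orthogonal map that depends only on $\tau$ and $s$.
Hence $y \mapsto z$ is a bijection of $\RR^d$, and the lines (\ref{eq_line}) form a partition of $\RR^n$.

\medskip Let $(T,Z,W)$ be a standard Gaussian vector in $\RR^n$, let $(Y,W)$ be the parameters of the line through it, and put $\Sigma = |Y|^2$.
The direction $Z/|Z|$ is uniform in the sphere and independent of $(T, |Z|^2, W)$. By the preceding paragraph the same holds for $Y/|Y|$.
Also, $W$ is independent of $(T, \Sigma)$. The pair $(T, |Z|^2)$ has density proportional to
$e^{-\tau^2/2} q^{d/2-1} e^{-q/2}$ at the point $(\tau, q)$. Substituting $q = s + \tau^2 a(s)$,
we find that the conditional density of $T$ on a line with $|y|^2 = s > 0$ is proportional to
\begin{equation} g_s(\tau) = e^{-(1 + a) \tau^2/2} \left( 1 + \frac{a \tau^2}{s} \right)^{d/2 - 1} \left( 1 + a' \tau^2 \right),
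\label{eq_density} \end{equation}
where $a = a(s)$ and $a' = a'(s)$.

\medskip Let us check that $g_s$ is log-concave. For $s < s_0$ it is Gaussian. For $s \geq s_0$ we use the fact that the second derivative
of $\log(1 + \beta \tau^2)$ is at most $2 \beta$ when $\beta \geq 0$. This yields
$$ (\log g_s)'' \leq -1 + a \, \frac{d-2-s}{s} + 2 a' \leq -1 + a_0 \, \frac{2 L \sqrt{d}}{d/2} + \frac{1}{2} = 0. $$

Suppose next that $|s - d| \leq L \sqrt{d}$. Then $a = a_0$ and $a' = 0$, while $s \geq d/2$ and $s - d + 2 \leq 2 L \sqrt{d}$.
Since $\log(1 + x) \geq x - x^2/2$ for $x \geq 0$, we have for $|\tau| \leq 1$,
$$ \log g_s(\tau) \geq -\frac{\tau^2}{2} - \frac{a_0 \tau^2}{2} \cdot \frac{s-d+2}{s} - \frac{d a_0^2 \tau^4}{4 s^2}
\geq -\frac{1}{2} - \frac{1}{4} - \frac{1}{64} > -1. $$
The function $g_s$ is even and log-concave, so its maximum is $g_s(0) = 1$. The conditional density of $T$ is thus bounded by $e/2$.
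A density on the line that is bounded by $B$ has variance at least $1 / (12 B^2)$.
Taking into account the speed of (\ref{eq_line}), we see that the conditional measure on our line has variance at least
$$ \frac{1 + a_0}{3 e^2} \geq \frac{\sqrt{d}}{184 L} = \frac{\sqrt{\delta d}}{552} \geq \frac{\sqrt{\delta n}}{800}, $$
as $d \geq n/2$. Finally, $\left| \Sigma - |Z|^2 \right| \leq a_0 T^2$ and $Var[|Z|^2] = 2d$. Therefore,
$$ \PP \left( |\Sigma - d| > L \sqrt{d} \right) \leq \PP \left( \left| |Z|^2 - d \right| > \frac{L \sqrt{d}}{2} \right) + \PP \left( T^2 > 4 L^2 \right)
\leq \frac{8}{L^2} + \frac{1}{4 L^2} < \delta. \qedhere $$
\end{proof}

\section{Consequences of Theorem \ref{thm_marked}}
\label{sec_last}

\begin{proof}[Proof of Theorem \ref{thm2}] Apply Lemma \ref{lem_cov} to the cells of the partition from Theorem \ref{thm_marked}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}] We refine the partition from Theorem \ref{thm_marked}.
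Suppose that a cell $P$ has an edge $v$ of weight at least $t$. Absorbing the other edges into $R$, we write
$P = R' + [0,v]$, where $R'$ is a polytope in a hyperplane transversal to $v$.
Divide $R'$ by a grid in this hyperplane into polytopes $R_j$ of diameter at most $\eps$.
The sets $R_j + [0,v]$ are obtained from $P$ by cuts along hyperplanes parallel to $v$.
They are $\eps$-thin, and by Lemma \ref{lem_cov} each of them has variance at least $t$.

\medskip The cells with no such edge have total measure at most $2 \exp(-n / (1152 \, t^3))$, by Theorem \ref{thm_marked}.
We cut them by a grid into pieces of diameter at most $\eps$, which are $\eps$-thin as well.
\end{proof}

We close with two comments. First, statement (N) does hold for the needles of $L^1$ optimal transport,
which are used in Klartag \cite{K_needle}. Such needles are segments along which one and the same $1$-Lipschitz function $u$ increases at unit speed.
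The variance of a needle is then the variance of $u$ on it. By the law of total variance, its average is at most $Var_{\mu}[u]$,
which is bounded by a universal constant according to the KLS theorem \cite{BK, BKL, SZ}.
So for isotropic, log-concave measures, the largest possible variance of a typical needle depends on how the needles are produced.
It is bounded for transport rays, it lies between $c n^{1/3}$ and $C n^{1/2}$ for hyperplane cuts,
and it is of order $n^{1/2}$ for arbitrary disjoint log-concave needles.

\medskip Second, it would be interesting to find the exact exponent for hyperplane cuts.
Theorem \ref{thm1} shows that an estimate of the form
$$ \sum_{P \in \cP} \mu(P) \, \sigma^{2p}(P) \leq C_p \, n $$
fails for convex partitions of the cube when $p > 3$, while Proposition \ref{prop_upper} establishes it for $p = 2$.
We do not know whether it holds for $p = 3$.

\end{document}
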